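\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Macroscopic loops in the loop $O(n)$ model below $x=1/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop $O(n)$ model on the hexagonal lattice, with loop-weight $n\in[1,2]$ and edge-weight $x$, is conjectured to have macroscopic loops for all $x\ge x_c(n)=1/\sqrt{2+\sqrt{2-n}}$. Long loops are known to exist at $x=x_c(n)$ and, by a theorem of Glazman, Harel and Zelesko, for $x\in[1/\sqrt2,1]$. We prove Russo--Seymour--Welsh estimates and uniqueness of the Gibbs measure in two regions between these ranges:\\
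-- for all $n\in[1,2]$ and $\frac12-c(2-n)\le x^2\le\frac12$, where $c>0$ is an absolute constant;\\
-- for all $x\in[x_1,1/\sqrt2]$ and $n\in[1,1+\delta(x_1)]$, where $x_1>1/\sqrt3$ is arbitrary.

Thus the known interval of long loops is extended for every $n\in(1,2)$, and its left endpoint tends to the critical point of the Ising model as $n\downarrow1$, which is optimal. The proofs combine the XOR trick with (i) a stochastic domination obtained by local surgery on the outermost loops, and (ii) a multi-scale argument resting on a bound for the number of large loops that is uniform in $n$ and $x$.
\end{abstract}

\section{Introduction}

A \emph{loop configuration} is a set of edges of the hexagonal lattice $\bbH$ in which every vertex has degree $0$ or $2$. Its components are cycles, called \emph{loops}, and bi-infinite paths. Fix $n,x>0$, a finite set of edges $\Omega$ and a loop configuration $\omega_0$. The loop $O(n)$ measure is defined on the loop configurations that agree with $\omega_0$ outside $\Omega$ by
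\[
\bbP^{\omega_0}_{\Omega,n,x}(\omega)\ \propto\ x^{|\omega\cap\Omega|}\,n^{\ell(\omega)},
\]
where $\ell(\omega)$ counts the loops that meet $\Omega$. A \emph{Gibbs measure} is a law on loop configurations with these conditional distributions.

We identify the faces of $\bbH$ with the vertices of the triangular lattice $\bbT=\bbZ+e^{i\pi/3}\bbZ$, and write $\Lambda_k(f)$ for the graph ball of radius $k$ around $f$ in $\bbT$. Let $A_k$ be the set of edges of $\bbH$ whose two endpoints lie on faces of $\Lambda_{2k}(0)\setminus\Lambda_k(0)$. We say that the model \emph{has macroscopic loops} if it satisfies the following Russo--Seymour--Welsh (RSW) estimate: for some $c'=c'(n,x)>0$, all $k>1$ and all $\omega_0$,
\begin{equation}\label{eq:RSW}
c'\le\bbP^{\omega_0}_{A_k,n,x}[\text{some loop in $A_k$ surrounds }0]\le1-c'.
\end{equation}

\smallskip
{\bf Background.} According to Nienhuis~\cite{Nie82}, for $n\le2$ the loops should be exponentially small when $x$ is below
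\[
x_c(n)=\frac1{\sqrt{2+\sqrt{2-n}}},
\]
and macroscopic otherwise. As $n$ runs over $[1,2]$, this value increases from $1/\sqrt3$ to $1/\sqrt2$. For $n=1$ and $x\le1$ the loops are the domain walls of the ferromagnetic Ising model on $\bbT$, and the prediction is known. For $n>1$, exponential decay holds when $x<1/\sqrt3+\eps(n)$, for some $\eps(n)>0$~\cite{GM21b}.

Duminil-Copin, Glazman, Peled and Spinka~\cite{DGPS21} showed that, when $n\ge1$ and $nx^2\le1$, either exponential decay or \eqref{eq:RSW} holds. They proved \eqref{eq:RSW} at $x=x_c(n)$ for $n\in[1,2]$. The first two-dimensional region of long loops, $[1,1+\delta]\times[1-\delta,1]$ with $\delta$ small, was found by Crawford, Glazman, Harel and Peled~\cite{CGHP25} using the XOR trick. The segment $n=2$, $x\in[1/\sqrt2,1]$ was treated in~\cite{GM21a,GL25}; a recent preprint~\cite{OAI26} obtains a Gaussian free field limit there. The largest region to date is due to Glazman, Harel and Zelesko~\cite[Theorem~2]{GHZ25}. They prove that, for
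\[
n\in[1,2],\qquad x\in[1/\sqrt2,1],
\]
every translation-invariant Gibbs measure has infinitely many loops around every face, and that \eqref{eq:RSW} holds if moreover $nx^2\le1$.

The model is not known to be monotone in $x$ or in $n$; see the discussions in~\cite{DGPS21} and~\cite[Section~5]{GM21b}. Consequently, these results say nothing about the gap
\begin{equation}\label{eq:gap}
1<n<2,\qquad x_c(n)<x<1/\sqrt2 .
\end{equation}
To our knowledge, exponential decay had not been excluded at any point of \eqref{eq:gap}.

\smallskip
{\bf Results.} We establish macroscopic loops in two parts of \eqref{eq:gap}:
\begin{itemize}
\item[\emph{(i)}] a strip along its entire side $x=1/\sqrt2$;
\item[\emph{(ii)}] a neighbourhood of its entire side $\{1\}\times(1/\sqrt3,1/\sqrt2]$.
\end{itemize}
We do not cover all of \eqref{eq:gap}, and the constants produced by the proofs are very small.

\smallskip
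{\bf Notation.} Distances and diameters are Euclidean. We write $B(z,r)$ for the closed disc of radius $r$ around $z$, and $B(r)=B(0,r)$. The constants $C_0,C_1,\dots$ are absolute.

\subsection{Results for $n\in[1,2]$ and $x$ close to $1/\sqrt2$}

\begin{thm}\label{thm:strip}
There exists $c>0$ such that the loop $O(n)$ model has macroscopic loops whenever
\[
1\le n\le2,\qquad \tfrac12-c\,(2-n)\le x^2\le\tfrac12 .
\]
For these parameters the Gibbs measure is unique, and almost surely every face is surrounded by infinitely many loops.
\end{thm}

The gain has to vanish at $n=2$ if the prediction $x_c(2)=1/\sqrt2$ is correct.

\subsection{Results for $n$ close to $1$ and $x>1/\sqrt3$}

\begin{thm}\label{thm:ising}
For every $x_1\in(1/\sqrt3,1/\sqrt2]$ there exists $\delta>0$ such that the conclusions of Theorem~\ref{thm:strip} hold whenever
\[
1\le n\le1+\delta,\qquad x_1\le x\le1/\sqrt2 .
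\]
\end{thm}

Together with earlier work, the two theorems give the following extension of~\cite[Theorem~1]{CGHP25} and~\cite[Theorem~2]{GHZ25}.

\begin{cor}\label{cor:main}
There is a function $x_0:(1,2]\to(1/\sqrt3,1/\sqrt2]$, satisfying
\[
x_0(n)^2\le\tfrac12-c\,(2-n)\qquad\text{and}\qquad\lim_{n\downarrow1}x_0(n)=1/\sqrt3,
\]
with the following property. If $x_0(n)<x\le1$, then under every translation-invariant Gibbs measure, almost surely, there is no bi-infinite path and every face is surrounded by infinitely many loops. If $x_0(n)<x\le1/\sqrt n$, the model has macroscopic loops.
\end{cor}

Since exponential decay holds for $x\le1/\sqrt3$, the value of the limit cannot be improved. In particular, every transition between the two behaviours in the range $x\le1/\sqrt n$ takes place in a window that shrinks to $\{1/\sqrt3\}$ as $n\downarrow1$.

\subsection{Outline of the main tool: percolation on the outermost loops}

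By the dichotomy of~\cite{DGPS21}, it suffices to derive a contradiction from exponential decay. Under that assumption the configuration has outermost loops. We declare each of them, \emph{together with everything it surrounds}, open with probability $p$. The remaining vertices of one sublattice of $\bbH$ are open with probability $\theta$. Two facts about this process follow from earlier work. It percolates at $(p,\theta)=(\frac{n-1}n,1-x^2)$, by the XOR trick of~\cite{CGHP25}. It does not percolate at $(\frac12,\frac12)$, by~\cite{GHZ25}. These facts contradict each other when $n\le2$ and $x^2\ge\frac12$, which explains the threshold $1/\sqrt2$.

For $n<2$ there is room to spare in $p$. In Section~\ref{sec:strip} we exchange it for room in $\theta$, through a differential inequality in the style of Aizenman and Grimmett~\cite{AG91}. (Enhancement was used in~\cite{GM21b} in the opposite direction, to extend exponential decay.) The obstacle to a local modification is that tightly packed open and closed loops cannot be rewired. Filling in the outermost loops removes this obstacle: we can then create a small loop anywhere between them without changing the state of the other vertices.

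When $n$ is near $1$, so that $p$ is small, the open vertices are locally close to a subcritical FK-Ising model. This alone is not enough, because open loops may appear at every scale. In Section~\ref{sec:ising} we bound the number of large loops uniformly in the parameters, and then run a multi-scale argument like that of Gou\'er\'e~\cite{Gou08} for Boolean percolation.

Colouring the loops is an idea of Chayes and Machta~\cite{CM98}. The Edwards--Sokal expansion~\cite{ES88} on one sublattice is taken from~\cite{GL25,GHZ25}. Percolation with randomly coloured outermost loops was studied in the continuum in~\cite{MSW17}.

\section{Percolation on the outermost loops}\label{sec:prelim}

\subsection{Input from the positively associated regime}

For $\sigma\in\{\pm1\}^{\bbT}$, let $\omega(\sigma)$ be the set of edges of $\bbH$ separating faces of opposite spin. A \emph{cluster} is a connected component in $\bbT$ of pluses or of minuses. For finite $U\subset\bbT$ and $\tau\in\{\pm1\}^\bbT$, let $\mu_U^\tau$ be the law on configurations equal to $\tau$ outside $U$ with weights $x^{|\omega(\sigma)\cap\Omega|}n^{\ell(\omega(\sigma))}$, where $\Omega$ consists of the edges bordering $U$. We write $\mu_U^\pm$ when $\tau$ is constant. Let $\mathsf R$ be the supremum of the diameters of the loops surrounding $0$, with $\mathsf R=0$ if there are none.

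\begin{known}[{\cite[Theorems 2 and 4]{DGPS21}}]\label{thm:DGPS}
Let $n\ge1$ and $nx^2\le1$. There is a unique translation-invariant Gibbs measure $\bbP$. It has no bi-infinite paths, and exactly one of the following holds.
\begin{itemize}
\item[{\rm(A1)}] The random variable $\mathsf R$ has an exponential tail under $\bbP$.
\item[{\rm(A2)}] The estimate \eqref{eq:RSW} holds, $\bbP$ is the only Gibbs measure, and $\mathsf R=\infty$ almost surely.
\end{itemize}
Moreover, each $\mu_U^\tau$ is positively associated, and $\mu_U^\tau$ is stochastically increasing in $\tau$.
\end{known}

\emph{From now until Section~\ref{sec:cor} we assume that $n\in[1,2]$, that $x\in[\frac12,\frac1{\sqrt2}]$, and that {\rm(A1)} holds.} We will reach a contradiction under the hypotheses of each of the two theorems.

Almost surely, each face $f$ is surrounded by finitely many loops. Set $\sigma(f)=+1$ if their number is even and $\sigma(f)=-1$ otherwise. Then $\omega=\omega(\sigma)$, and all minus clusters are finite. We record three elementary properties.
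\begin{itemize}
\item[(P1)] Given $\sigma$ outside a finite set $U$, its conditional law is $\mu_U^\sigma$. This is the Gibbs property.
\item[(P2)] Flipping one spin changes the number of edges by at most $6$ and the number of loops by at most $2$.
\item[(P3)] Each loop borders exactly one minus cluster, so the weight of a configuration is a product over its minus clusters. Hence, if we condition $\mu_U^+$ on some given sets being minus clusters and some given faces being plus, the other minus clusters are distributed as those of $\mu_{U'}^+$. Here $U'$ is $U$ with these sets, their neighbours and these faces removed. Similarly, if we condition $\bbP$ on all minus clusters not contained in a finite set $U$, the other minus clusters are distributed as those of $\mu^+_{U'}$, for some $U'\subset U$ determined by the conditioning.
\end{itemize}

\subsection{Islands}

For $f\in\bbT$, let $y_f$ be the vertex of $\bbH$ at the centre of the triangle $\{f,f+1,f+e^{i\pi/3}\}$, and let $\bbY=\{y_f:f\in\bbT\}$. This is a translate of $\bbT$, and we regard it as a triangular lattice. Two vertices are adjacent in $\bbY$ if and only if they lie on a common face of $\bbH$, and also if and only if they have a common neighbour in $\bbH$. Each edge of $\bbH$ has exactly one endpoint in $\bbY$, so a loop through $k$ vertices of $\bbY$ has weight $nx^{2k}$. For a set $U$ of faces, $Y(U)$ denotes the set of vertices of $\bbY$ that lie on a face of $U$.

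Let $F$ be the set of faces surrounded by at least one loop. Equivalently, $F$ is the union of the finite clusters of $\sigma$. The connected components of $F$ are the interiors of the outermost loops, and we call them \emph{islands}. Faces outside $F$ are plus, and faces of $F$ with a neighbour outside $F$ are minus. A vertex of $\bbY\setminus Y(F)$ is called \emph{free}. The sets $Y(K)$, for $K$ an island, and the singletons of the free vertices form a partition of $\bbY$ into finite sets, which we call \emph{blocks}.

Given $\omega$ and $p,\theta\in[0,1]$, declare each island open with probability $p$ and each free vertex open with probability $\theta$, all independently. Vertices of $Y(K)$ inherit the state of $K$. This defines a site percolation $\zeta$ on $\bbY$. We write $P^\omega_{p,\theta}$ for its law given $\omega$, and $\bbP_{p,\theta}$ for the joint law. Let $\{B(r)\leftrightarrow\infty\}$ be the event that an infinite self-avoiding $\zeta$-open path starts in $B(r)$.

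\begin{known}[{special case of \cite[Corollary 1.2]{GHZ25}}]\label{thm:GHZ}
Take a translation-invariant random partition of the triangular lattice into finite sets, and declare each class open with probability $\frac12$, independently. Almost surely there is no infinite connected set of open vertices.
\end{known}

In particular, $\bbP_{1/2,1/2}[B(r)\leftrightarrow\infty]=0$ for every $r$.

\subsection{The XOR trick}

The next proposition is the argument of~\cite{CGHP25}, in the sublattice form of~\cite{GHZ25}, adapted to $\zeta$.

\begin{prop}\label{prop:xor}
Let $p=\frac{n-1}n$ and $\theta=1-x^2$. Then $\bbP_{p,\theta}[B(r)\leftrightarrow\infty]\to1$ as $r\to\infty$.
\end{prop}

\begin{proof}
Colour \emph{every} loop blue with probability $p$ and red otherwise, and write $\omega=\omega_b\cup\omega_r$. Declare every vertex of $\bbY$ that lies on no loop a \emph{defect} with probability $\theta$. All these choices are independent. Let $\xi\subset\bbY$ consist of the defects and the vertices on blue loops. We realize $\zeta$ by opening the islands whose boundary is blue and the free vertices that are defects.

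Every infinite self-avoiding path in $\xi$ is $\zeta$-open. Otherwise it would visit the inside of a red outermost loop, and so would contain adjacent vertices $y,y'$ on opposite sides of that loop. Their common neighbour in $\bbH$ would lie on the loop. The loop would then contain two of the three neighbours of this vertex, hence $y$ or $y'$. But $\xi$ is disjoint from the red loops.

Suppose that $\{B(r)\leftrightarrow\infty\}$ fails. Then no infinite path of $\xi$ starts in $B(r)$. By duality on the triangular lattice, $\bbY\setminus\xi$ contains a circuit surrounding $B(r-2)$. Replace each step of this circuit by the corresponding two edges of $\bbH$. The resulting closed walk contains a cycle of $\bbH$ that avoids $\xi$ and surrounds $B(r-3)$. Let $\mathcal C_r$ be the event that such a cycle exists. On $\mathcal C_r$, let $\Gamma$ be the first such cycle in a fixed enumeration; it is a function of $\xi$.

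Every edge of $\Gamma$ has an endpoint in $\bbY\setminus\xi$, so $\Gamma$ shares no edge with a blue loop. Since $\bbH$ is trivalent, it shares no vertex with one either. Hence
\[
(\omega_r,\omega_b,\xi)\mapsto(\omega_r\oplus\Gamma,\omega_b,\xi),
\]
where $\oplus$ is the symmetric difference, is a well-defined involution of $\mathcal C_r$. We claim that it preserves the measure. Fix the value of $\Gamma$ and a finite set of edges $\Omega\supset\Gamma$. The event that all loops meeting $\Gamma$ are contained in $\Omega$ is invariant under the involution. On this event, compare the weights of a triple and of its image using the Gibbs property in $\Omega$. Only red loops contained in $\Omega$ are changed, and each of these contributes a factor $n(1-p)=1$. A vertex of $\bbY\setminus\xi$ contributes $x^2$ if it is on a red loop and $1-\theta=x^2$ if it is not. So the two weights agree, and letting $\Omega$ increase to the whole lattice proves the claim.

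Let $\omega_\Gamma$ be the union of the red loops that meet $\Gamma$. Every loop of $\omega_\Gamma\oplus\Gamma$ meets $\Gamma$ and is a loop of $\omega_r\oplus\Gamma$. The numbers of loops surrounding $0$ in $\omega_\Gamma$ and in $\omega_\Gamma\oplus\Gamma$ have different parities. Thus $\omega_r$ or $\omega_r\oplus\Gamma$ has a loop that surrounds $0$ and meets $\Gamma$. It follows that $\mathcal C_r$ has probability at most $2\,\bbP[\mathsf R\ge r-3]$, which tends to $0$.
\end{proof}

\section{$n\in[1,2]$, $x^2\in[\frac12-c(2-n),\frac12]$}\label{sec:strip}

Theorem~\ref{thm:strip} is a consequence of the following comparison between the two parameters of $\zeta$.

\begin{prop}\label{prop:exchange}
There is an absolute constant $C_0\ge1$ such that, for all $p,\theta\in[\frac14,\frac34]$ and every increasing event $A$ that depends on $\zeta$ at finitely many vertices,
\[
\frac{\partial}{\partial\theta}\bbP_{p,\theta}[A]\le C_0\,\frac{\partial}{\partial p}\bbP_{p,\theta}[A].
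\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:strip}, given Proposition~\ref{prop:exchange}]
Set $c=1/(4C_0)$. The hypotheses of the theorem then give $x\in[\frac12,\frac1{\sqrt2}]$. Suppose that (A1) holds. For $0\le t\le\frac{2-n}4$, the point $(\frac12-t,\frac12+t/C_0)$ lies in $[\frac14,\frac34]^2$. By Proposition~\ref{prop:exchange}, the probability of any $A$ as above is non-increasing along this segment. The segment ends at $(\frac n4,\frac12+c(2-n))$, and
\[
\frac{n-1}n\le\frac n4,\qquad 1-x^2\le\frac12+c(2-n).
\]
Since $\bbP_{p,\theta}[A]$ is non-decreasing in both parameters, we get
\[
\bbP_{(n-1)/n,\,1-x^2}[A]\le\bbP_{1/2,1/2}[A].
\]
Let $A$ be the event that an open path joins $B(r)$ to the complement of $B(r')$, and send $r'\to\infty$. By Theorem~\ref{thm:GHZ}, $\bbP_{(n-1)/n,\,1-x^2}[B(r)\leftrightarrow\infty]=0$ for every $r$. This contradicts Proposition~\ref{prop:xor}. Hence (A2) holds, and Theorem~\ref{thm:DGPS} gives all the conclusions.
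\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Write $P^\omega=P^\omega_{p,\theta}$. A set of vertices is \emph{pivotal} if $A$ occurs when all its vertices are made open and fails when they are all made closed. For a face $f$, let $\Delta_f=Y(\{f\})$, a set of three vertices that includes $y_f$. The function $P^\omega[A]$ is a polynomial in $(p,\theta)$ whose degree and coefficients are bounded uniformly in $\omega$. We may therefore apply Russo's formula under the expectation. Keeping only the islands with a single face in the second line, we obtain
\begin{align*}
\partial_\theta\bbP_{p,\theta}[A]&=\sum_f\bbE\big[\one_{\{y_f\text{ is free}\}}\,P^\omega[y_f\text{ is pivotal}]\big],\\
\partial_p\bbP_{p,\theta}[A]&\ge\sum_f\bbE\big[\one_{\{\{f\}\text{ is an island}\}}\,P^\omega[\Delta_f\text{ is pivotal}]\big].
\end{align*}
If $y_f$ is free, then $f\notin F$. If $y_f$ is pivotal, then so is $\Delta_f$, because $A$ is increasing. Setting $h(\omega)=P^\omega[\Delta_f\text{ is pivotal}]$, it is thus enough to prove, for each $f$, that
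\begin{equation}\label{eq:goal}
\bbE\big[\one_{\{f\notin F\}}\,h\big]\le C_0\,\bbE\big[\one_{\{\{f\}\text{ is an island}\}}\,h\big].
\end{equation}

\emph{The surgery.} Let $N=\Lambda_1(f)$ and $S=\Lambda_2(f)\setminus N$, so that $|S|=|Y(N)|=12$. For a configuration with $f\notin F$, define
\[
\sigma'(g)=\begin{cases}-1&\text{if }g=f\text{ or }g\in S\cap F,\\ +1&\text{if }g\in N\setminus\{f\},\\ \sigma(g)&\text{otherwise.}\end{cases}
\]
Let $\omega'$ and $F'$ be the corresponding loop configuration and union of islands. We claim that
\begin{equation}\label{eq:Fprime}
F'=(F\setminus N)\cup\{f\}.
\end{equation}
Let $G=(F^c\cup N)\setminus\{f\}$ be the complement of the right-hand side. All faces of $G$ are plus in $\sigma'$. A face outside $G$ with a neighbour in $G$ is either $f$, or a face of $S\cap F$, or a face of $F\setminus N$ with a neighbour outside $F$. In each case it is minus in $\sigma'$. So $G$ is a union of clusters of $\sigma'$.

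These clusters are infinite. Indeed, from each face of $F^c$, including $f$, there is an infinite path in $F^c$, and it can be diverted around $f$ along the connected ring $N\setminus\{f\}$. On the other hand, all components of $(F\setminus N)\cup\{f\}$ are finite. This proves \eqref{eq:Fprime}. In particular, $\{f\}$ is an island of $\omega'$, and the other islands of $\omega'$ are the components of the sets $K\setminus N$, for $K$ an island of $\omega$.

\emph{Effect on the percolation.} Let $W$ be the union of the blocks of $\omega$ that meet $Y(N)$. By \eqref{eq:Fprime}, outside $W$ the two configurations have the same islands and the same free vertices. Inside $W$, the blocks of $\omega'$ are $\Delta_f$, some free vertices belonging to $Y(N)$, and some sets $Y(K')$ where the island $K'$ contains a face of $S$. So $W\setminus\Delta_f$ consists of at most $24$ blocks of $\omega'$, and each of them is contained in a single block of $\omega$.

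It follows that every pattern of $\zeta$ on $W\setminus\Delta_f$ that is possible under $P^\omega$ has probability at least $4^{-24}$ under $P^{\omega'}$. Under both measures, this pattern is independent of the restriction of $\zeta$ to $W^c$, and that restriction has the same law under both. Whether $\Delta_f$ is pivotal does not depend on the states in $\Delta_f$. Therefore
\[
h(\omega)\le4^{24}\,h(\omega').
\]

\emph{Cost of the surgery.} Condition on $\sigma$ outside $\Lambda_2(f)$; these spins are not changed by the surgery. By (P1), (P2) and the bounds on $n$ and $x$, each of the $2^{19}$ spin patterns on $\Lambda_2(f)$ has conditional probability at least some absolute constant $\kappa>0$. The conditional expectation of $\one_{\{f\notin F\}}h(\omega')$ is at most the maximum of $h$ over the patterns for which $\{f\}$ is an island. This maximum is at most $\kappa^{-1}$ times the conditional expectation of $\one_{\{\{f\}\text{ is an island}\}}h$. Thus \eqref{eq:goal} holds with $C_0=4^{24}/\kappa$.
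\end{proof}

\section{$n\in[1,1+\delta]$, $x\in[x_1,1/\sqrt2]$}\label{sec:ising}

In this section $p=\frac{n-1}n$ and $\theta=1-x^2$. We realize $\zeta$ as in the proof of Proposition~\ref{prop:xor}, write $\eta\subset\bbY$ for the set of defects, and use $\bbP$ also for the joint law. We treat open islands in Section~\ref{sec:count} and defects in Section~\ref{sec:defects}, and combine the two estimates in Section~\ref{sec:multiscale}.

\subsection{The number of large clusters}\label{sec:count}

\begin{prop}\label{prop:count}
There is an absolute constant $C_1$ such that, for every finite $U\subset\bbT$, every $z\in\mathbb C$ and every $r\ge100$, the expected number under $\mu_U^+$ of minus clusters that are contained in $B(z,500r)$ and have diameter at least $r$ is at most $C_1$.
\end{prop}

It is essential that $C_1$ does not depend on $n$, and we give a complete proof for this reason. The use of reflected curves and the division into cases are modelled on the RSW arguments of~\cite{BD12,DT20,DGPS21}.

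We view a cluster as a subset of the plane, made of its vertices and the straight edges of $\bbT$ between them. Distinct clusters are then disjoint. Call a family $\calA$ of curves, all lying in a common bounded set, \emph{self-blocking} if there is a reflection $\rho$ preserving $\bbT$ such that $\gamma\cap\rho(\gamma')\ne\emptyset$ for all $\gamma,\gamma'\in\calA$. Let $N_\calA$ be the number of minus clusters that contain a curve of $\calA$.

\begin{lem}\label{lem:blocking}
If $\calA$ is self-blocking, then $\mu_U^+[N_\calA]\le1$ for every finite $U$.
\end{lem}

\begin{proof}
Let $E^-=\{N_\calA\ge1\}$, a decreasing event, and let $E^+$ be the event that a plus cluster contains a curve of $\rho(\calA)$. These two events are disjoint. Set $V=U\cup\rho(U)$. The measure $\mu_U^+$ is $\mu_V^+$ conditioned on all faces of $V\setminus U$ being plus. Using in turn positive association, monotonicity in the boundary condition, and symmetry under $\rho$ and the spin flip, we get
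\[
\mu_U^+[E^-]\le\mu_V^+[E^-]\le\mu_V^-[E^-]=\mu_V^+[E^+]\le1-\mu_V^+[E^-].
\]
Hence $\mu_U^+[E^-]\le\mu_V^+[E^-]\le\frac12$.

Let $M=\sup_U\mu_U^+[N_\calA]$, which is finite because $\calA$ is bounded. Go through the faces of $U$ in a fixed order, revealing the spin of each face and, if it is minus, its whole cluster. Stop on finding a cluster that contains a curve of $\calA$. By (P3), the conditional expectation of the number of further such clusters is at most $M$. Therefore $M\le\frac12(1+M)$, that is, $M\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $m=\lfloor r/100\rfloor$ and $H=24\sqrt3\,m$, and set
\[
I=[-m,m]\times\{0\},\qquad Q=[-6m,6m]\times[0,H].
\]
A \emph{chord} is a simple curve that starts on $I$, ends on the top, left or right side of $Q$, and otherwise lies in the interior of $Q$. We first show that the expected number of minus clusters containing a chord is at most $9$.

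\emph{Chords ending on the top side.} The centre of $Q$ is a vertex of $\bbT$. Let $\rho$ be the reflection in the lattice line through this vertex that makes an angle $\pi/6$ with the vertical. The strip $\{|\re|\le6m\}$ and its image meet at an angle $\pi/3$, in a rhombus that lies within distance $12m<H/2$ of the centre. Each chord under consideration crosses this rhombus between one pair of opposite sides, and each reflected chord crosses it between the other pair. So the family is self-blocking, and contributes at most $1$.

\emph{Chords ending on the left side and contained in $\{\re\le2m\}$.} These lie in the rectangle $[-6m,2m]\times[0,H]$, which is preserved by the reflection in $\{\re=-2m\}$. A reflected chord joins $[-5m,-3m]\times\{0\}$ to the right side of this rectangle. The endpoints of a chord and of a reflected chord alternate along its boundary, so the two curves intersect. This family also contributes at most $1$.

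\emph{The remaining chords ending on the left side.} Call these \emph{long}; each of them meets the line $L=\{\re=2m\}$. The reflection $\rho$ in $L$ preserves the rectangle $R=[-6m,10m]\times[0,H]$. A long chord $\gamma$ cuts the interior of $R$ into two Jordan domains. Let $D(\gamma)$ be the one whose boundary contains the lower left corner of $R$. For $w\in L$, let $\calA_w$ be the family of long chords $\gamma$ with $w\in D(\gamma)$.

The family $\calA_w$ is self-blocking. Indeed, suppose that $\gamma,\gamma'\in\calA_w$ and $\gamma\cap\rho(\gamma')=\emptyset$. The closure of $D(\gamma)$ meets $\partial R$ only in $\{\re\le m\}$, while the closure of $\rho(D(\gamma'))$ meets $\partial R$ only in $\{\re\ge3m\}$. So the boundary of each of these two domains lies outside the closure of the other, and the domains are disjoint. This is impossible, as both contain $w$.

For every finite connected $K\subset\bbT$ that contains a long chord, fix such a chord $\gamma_K$ and a point $w_K\in\gamma_K\cap L$. Let $N$ be the number of minus clusters that contain a long chord. If $K,K'$ are two of them and $\gamma_{K'}$ starts to the right of $\gamma_K$, then $w_K\in D(\gamma_{K'})$, because the chords are disjoint. That is, $\gamma_{K'}\in\calA_{w_K}$. Conditioning on $K$ being a minus cluster, and using (P3) and Lemma~\ref{lem:blocking}, we obtain
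\[
\mu_U^+\Big[\frac{N(N-1)}2\Big]\le\sum_K\mu_U^+[K\text{ is a minus cluster}]\cdot\sup_{U'}\mu_{U'}^+[N_{\calA_{w_K}}]\le\mu_U^+[N].
\]
Thus $\mu_U^+[N]^2\le\mu_U^+[N^2]\le3\mu_U^+[N]$, and so $\mu_U^+[N]\le3$.

Chords ending on the right side are symmetric to those ending on the left. The total is therefore at most $1+2(1+3)=9$. Since $U$ is arbitrary, the same bound holds for the image of the family of chords under any automorphism of $\bbT$.

Now consider a cluster in $B(z,500r)$ of diameter at least $r$. Its width in one of the three directions orthogonal to the lattice lines is at least $\frac{\sqrt3}2r\ge2H$. By symmetry we may treat only the vertical direction, at the price of a factor $3$. The cluster then contains a simple curve that crosses a strip $\{jH\le\im\le(j+1)H\}$, $j\in\bbZ$, and meets its bottom line only at the starting point. This point lies in $o+I$ for some $o\in m\bbZ+iH\bbZ\subset\bbT$, and an initial part of the curve is a translate by $o$ of a chord. The number of points $o$ for which $o+I$ meets $B(z,500r)$ is bounded by an absolute constant. This completes the proof.
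\end{proof}

\subsection{Input from the Ising model}\label{sec:defects}

Let $M_k(x)$ be the expectation of $\sigma(0)$ under $\mu^+_{\Lambda_k(0)}$ when the loop-weight equals $1$. This is the magnetization of the Ising model on $\bbT$ in which each disagreeing edge has weight $x$. By Griffiths' inequality, $M_k(x)$ is non-increasing in $x\in(0,1]$. Moreover,
\begin{equation}\label{eq:sharp}
\text{for every }x\in(1/\sqrt3,1),\quad M_k(x)\text{ decays exponentially in }k.
\end{equation}
This is the sharpness of the phase transition together with the value of the critical point; see~\cite[Theorems 1.2, 1.3 and 1.6]{DRT19}.

Let $E_k(f)$ be the event that $\eta$ contains a path of $\bbY$ that starts on the face $f$ and ends on a face outside $\Lambda_k(f)$. It depends only on $\eta\cap Y(\Lambda_k(f))$.

\begin{lem}\label{lem:defects}
With $\Lambda=\Lambda_k(f)$, almost surely
\[
\bbP\big[E_k(f)\ \big|\ \eta\setminus Y(\Lambda)\big]\le n^{2|\Lambda|}M_k(x).
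\]
\end{lem}

\begin{proof}
Condition in addition on the spins outside $\Lambda$, and call them $\tau$. Write $\eta_\Lambda=\eta\cap Y(\Lambda)$. A vertex of $\bbY$ lies on no loop exactly when its three faces have equal spins. By (P1), the pair $(\sigma,\eta_\Lambda)$ therefore has conditional weight
\[
n^{\ell(\omega(\sigma))}\,(1-x^2)^{|\eta_\Lambda|}\,x^{2|Y(\Lambda)\setminus\eta_\Lambda|}\prod_{y\in\eta_\Lambda}\one_{\{\sigma\text{ is constant on the faces at }y\}} .
\]
By (P2), dropping the first factor changes probabilities by a factor of at most $n^{2|\Lambda|}$. We drop it and sum over $\sigma$.

Join two faces if they share a vertex of $\eta_\Lambda$, and let $q(\eta_\Lambda)$ be the number of resulting components that are contained in $\Lambda$. Let $\varphi$ be the probability measure with weights
\[
(1-x^2)^{|\eta_\Lambda|}\,x^{2|Y(\Lambda)\setminus\eta_\Lambda|}\,2^{q(\eta_\Lambda)}.
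\]
The law of $\eta_\Lambda$ is $\varphi$ conditioned on the decreasing event that no two faces outside $\Lambda$ with opposite values of $\tau$ are in the same component. The number of components of a graph is a supermodular function of its edge set, and the triangles of $\bbT$ centred at vertices of $\bbY$ are edge-disjoint. Hence $q$ is supermodular, and $\varphi$ satisfies the FKG lattice condition. The increasing event $E_k(f)$ thus has probability at most $\varphi[E_k(f)]$.

Finally, take $\tau\equiv+1$. Then $\eta_\Lambda$ has law $\varphi$. Given $\eta_\Lambda$, the spin at $f$ is $+1$ on $E_k(f)$ and is uniform otherwise. So $\varphi[E_k(f)]=M_k(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ising}}\label{sec:multiscale}

Let $r_0\ge100$ be an integer, to be chosen later in terms of $x_1$, and set $r_j=100^jr_0$. Put $d_0=0$, and $d_j=r_j$ for $j\ge1$. Let $\zeta^j$ be obtained from $\zeta$ by closing all islands of diameter at least $d_j$. In particular, the open vertices of $\zeta^0$ are all defects. For $z\in\mathbb C$, define the events
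\begin{align*}
G_j(z)&=\{\text{a $\zeta^j$-open path joins $B(z,r_j)$ to the complement of }B(z,3r_j)\},&&j\ge0,\\
H_j(z)&=\{\text{$B(z,5r_j)$ contains an open island of diameter at least }d_{j-1}\},&&j\ge1,\\
H_0(z)&=\{E_{r_0}(f)\text{ occurs for some face }f\in B(z,r_0+1)\}.
\end{align*}
Note that $G_0(z)\subset H_0(z)$, and that $H_0(z)$ depends only on the defects in $B(z,5r_0)$.

\begin{lem}\label{lem:product}
There is an absolute constant $C_2$ with the following property. Let
\[
\eps=C_2\,r_0^2\,\max\big\{n-1,\ n^{2|\Lambda_{r_0}(0)|}M_{r_0}(x)\big\}.
\]
If the discs $B(z_i,5r_{j_i})$, $1\le i\le k$, are pairwise disjoint, then
\[
\bbP\Big[\bigcap_{i=1}^kH_{j_i}(z_i)\Big]\le\eps^{k/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\eps\le1$. Either at least half of the $j_i$ are zero, or at least half are positive. So it suffices to prove the bound $\eps^k$ when the $j_i$ are all zero, and when they are all positive.

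In the first case, Lemma~\ref{lem:defects} and a union bound over $f$ show that $H_0(z_i)$ has probability at most $\eps$ given the defects outside $B(z_i,5r_0)$. These defects determine all the other events, and the bound follows by induction.

In the second case, let $N_i$ be the number of minus clusters contained in $B(z_i,5r_{j_i})$ with diameter at least $d_{j_i-1}$. The faces of an island that touch its boundary loop all belong to one minus cluster. This cluster is contained in the island and has the same diameter. So at most $N_i$ islands can witness $H_{j_i}(z_i)$. Islands in different discs are distinct, and are opened independently. Hence
\[
\bbP\Big[\bigcap_iH_{j_i}(z_i)\Big]\le p^k\,\bbE\Big[\prod_iN_i\Big].
\]
Condition on the minus clusters that are not contained in the $i$-th disc. They determine $N_{i'}$ for all $i'\ne i$. If $j_i\ge2$, the conditional expectation of $N_i$ is at most $C_1$, by (P3) and Proposition~\ref{prop:count}. If $j_i=1$, then $N_i$ is at most the number of faces in a disc of radius $500r_0$. In both cases the bound is at most $C_2r_0^2$, provided that $C_2$ is large enough. Since $p\le n-1$, the result follows by induction.
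\end{proof}

For $j\ge1$, call $(z_1,z_2)$ \emph{admissible} for $(j,z)$ if $z_1,z_2\in r_{j-1}(\bbZ+i\bbZ)$ and the discs $B(z_1,5r_{j-1})$ and $B(z_2,5r_{j-1})$ are disjoint subsets of $B(z,5r_j)$. The number of admissible pairs is at most an absolute constant $C_3\ge1$. We claim that
\begin{equation}\label{eq:recursion}
G_j(z)\subset H_j(z)\cup\bigcup_{(z_1,z_2)\text{ admissible}}\big(G_{j-1}(z_1)\cap G_{j-1}(z_2)\big).
\end{equation}
Indeed, take a path witnessing $G_j(z)$, stopped when it first leaves $B(z,3r_j)$. Each island that it uses has diameter less than $r_j$, and so lies in $B(z,5r_j)$. If $H_j(z)$ fails, the path is therefore $\zeta^{j-1}$-open. It has vertices $y_1,y_2$ whose distances from $z$ are within $1$ of $r_j$ and of $2r_j$, respectively. Let $z_1,z_2$ be points of $r_{j-1}(\bbZ+i\bbZ)$ nearest to $y_1,y_2$. This pair is admissible. For $i=1,2$, the path visits $B(z_i,r_{j-1})$ and is not contained in $B(z_i,3r_{j-1})$. This proves \eqref{eq:recursion}.

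Define a \emph{certificate} for $(j,z)$ recursively. It is either the singleton $\{(j,z)\}$ or, if $j\ge1$, the union of certificates for $(j-1,z_1)$ and $(j-1,z_2)$, where $(z_1,z_2)$ is admissible for $(j,z)$. The discs $B(w,5r_i)$ attached to the elements $(i,w)$ of a certificate are pairwise disjoint. By \eqref{eq:recursion} and the inclusion $G_0\subset H_0$, on the event $G_j(z)$ there is a certificate $\mathcal T$ for $(j,z)$ such that $H_i(w)$ occurs for every $(i,w)\in\mathcal T$. Lemma~\ref{lem:product} gives
\[
\bbP[G_j(0)]\le a_j:=\sup_z\sum_{\mathcal T}\eps^{|\mathcal T|/2},
\]
where the sum is over the certificates for $(j,z)$. We have $a_0=\sqrt\eps$ and $a_j\le\sqrt\eps+C_3a_{j-1}^2$. So, by induction,
\begin{equation}\label{eq:small}
\eps\le(4C_3)^{-2}\qquad\Longrightarrow\qquad\bbP[G_j(0)]\le2\sqrt\eps\le\tfrac12\quad\text{for all }j.
\end{equation}

We now choose the constants. By \eqref{eq:sharp}, there is $r_0\ge100$ such that
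\[
2C_2r_0^2M_{r_0}(x_1)\le(4C_3)^{-2}.
\]
Then take $\delta\in(0,1]$ so small that
\[
(1+\delta)^{2|\Lambda_{r_0}(0)|}\le2\qquad\text{and}\qquad C_2r_0^2\,\delta\le(4C_3)^{-2}.
\]
Let $n\in[1,1+\delta]$ and $x\in[x_1,1/\sqrt2]$, and suppose that (A1) holds. Since $M_{r_0}(x)\le M_{r_0}(x_1)$, the hypothesis of \eqref{eq:small} is satisfied.

If $j\ge1$ and $B(r_j)\leftrightarrow\infty$, but $G_j(0)$ fails, then some face in $B(4r_j)$ belongs to an island of diameter at least $r_j$. By translation invariance,
\[
\bbP[B(r_j)\leftrightarrow\infty]\le\tfrac12+|\bbT\cap B(4r_j)|\cdot\bbP[\mathsf R\ge r_j].
\]
By (A1), the last term tends to $0$ as $j\to\infty$. This contradicts Proposition~\ref{prop:xor}. Hence (A2) holds, and Theorem~\ref{thm:ising} follows from Theorem~\ref{thm:DGPS}.\qed

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

For $n\in(1,2]$, let $x_0(n)$ be the supremum of those $x\in(0,1/\sqrt2]$ for which (A1) holds. By~\cite[Theorem~1.1]{GM21b}, if $x<1/\sqrt3+\eps(n)$, then the length of the largest loop surrounding a given point has an exponential tail, uniformly over simply connected domains with empty boundary conditions. This is incompatible with \eqref{eq:RSW}, so $x_0(n)>1/\sqrt3$. Theorem~\ref{thm:strip} gives $x_0(n)^2\le\frac12-c(2-n)$, and Theorem~\ref{thm:ising} gives $x_0(n)\to1/\sqrt3$ as $n\downarrow1$.

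For $x_0(n)<x\le1/\sqrt2$, alternative (A2) holds and yields the conclusions. For $1/\sqrt2\le x\le1$, they are the content of~\cite[Theorem~2]{GHZ25}. In both ranges bi-infinite paths are excluded, since a face bordering such a path cannot be surrounded by a loop.\qed

\end{document}
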